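\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\eps{\varepsilon}
\newcommand\E{\operatorname{E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\sd{\operatorname{sd}}
\newcommand\osc{\operatorname{osc}}
\newcommand\supp{\operatorname{supp}}
\newcommand\law{\operatorname{law}}
\newcommand\gr{\operatorname{gr}}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\KL{D_{\mathrm{KL}}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\PP{\mathrm{PP}}
\newcommand\Poi{\mathrm{Poi}}
\newcommand\Ber{\mathrm{Ber}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\op{\mathrm{op}}
\newcommand\hmu{\hat\mu}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}

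\title{The price of instance optimality for polynomial functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An estimator is instance optimal if, on every input distribution, it needs at most a constant factor more samples than the best correct estimator designed for that distribution. Such estimators are known for means (Dagum, Karp, Luby and Ross, 2000) and for the collision norm (Adar, 2026). Both quantities are polynomial functionals, that is, expectations of a function of $k$ independent samples.

We determine the price of instance optimality for polynomial functionals of every degree. A single unbiased algorithm estimates every functional of degree $k$, on every distribution, with $O(\OPT^{2k/(k+1)})$ samples in expectation, where $\OPT$ is the optimum for that distribution. We show that this bound is tight, and we extend both directions to every confidence level. On a domain of size $D$, the same algorithm is instance optimal up to a factor $O(\sqrt{\log D})$ for every quadratic functional, and some power of $\log D$ is necessary. For $k\ge3$ the loss is polynomial even on small domains, where the tight exponent is $2-2/k$.
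\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{polynomial functional} of degree $k$ assigns to a distribution $\mu$ the number
\[ \theta(\mu)=\E_{x_1,\ldots,x_k\sim\mu}\,[h(x_1,\ldots,x_k)], \]
where the samples are independent and the \emph{kernel} $h$ is a known bounded symmetric function. These are exactly the quantities that have a bounded unbiased estimator from $k$ samples \cite{Hal46}, and they are the subject of the theory of U-statistics \cite{Hoe48}. Examples include means, variances, power sums, squared $L_2$ and kernel distances, Kendall's $\tau$, and subgraph densities under vertex sampling.

The number of samples needed to estimate $\theta(\mu)$ can depend strongly on $\mu$. Ideally, an algorithm would stop about as early as one that was told in advance which $\mu$ to expect and only had to confirm it. This is instance optimality in the sense of \cite{FLN03}. For $k=1$ it is achievable, with relative error by \cite{DKLR00} and with additive error by \cite{NRTT24}.

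For $k=2$, the basic example is the collision norm $\|\mu\|_2^2$. Batu and Canonne \cite{BC17} gave an adaptive estimator for it. Answering a question of Batu, Adar \cite{Adar26} gave an unbiased estimator with relative error $\eps$ and expected sample complexity
\begin{equation}\label{eq:adar}
O\left(\frac1{\eps\|\mu\|_2}+\frac{t_\mu}{\eps^2}\right),\qquad t_\mu=\frac{\|\mu\|_3^3}{\|\mu\|_2^4}-1,
\end{equation}
and proved a matching lower bound for every $\mu$. Both halves of that proof use the specific form of the kernel. Work on general kernels has produced tail bounds \cite{GLZ00}, empirical Bernstein inequalities \cite{PAR10} and asymptotic sequential procedures \cite{CHL26}. For power sums, the worst-case complexity was recently settled in \cite{Sko26}. To our knowledge, there is no earlier comparison with the per-instance optimum for general kernels of any degree $k\ge2$.

We ask how much it can cost not to know the distribution. Fix a kernel on a countable domain $\Omega$, a failure probability $0<\delta\le1/3$, and a tolerance
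\[ \Delta(\mu)=\alpha+\eps\,\theta(\mu),\qquad \alpha\ge0,\quad 0\le\eps\le1/2,\quad \alpha+\eps>0. \]
As in \cite{DKLR00}, relative error ($\eps>0$) is only considered when $h\ge0$. An answer is \emph{correct} for $\mu$ if it is within $\Delta(\mu)$ of $\theta(\mu)$. An \emph{estimator} draws samples until it decides to halt. On every input $\nu$, it must give a wrong answer with probability at most $\delta$, and it must halt almost surely if $\Delta(\nu)>0$.

For $\Delta(\mu)>0$, let $\OPT(\mu)$ be the infimum, over all estimators, of the expected number of samples drawn on $\mu$. We write
\[ L=\ln(1/\delta),\qquad N=N(\mu)=1+\OPT(\mu)/L. \]
For constant $\delta$, one can read $N$ as $\OPT(\mu)$.

\begin{theorem}\label{th:ub}
For every kernel of degree $k$ there is an unbiased estimator whose expected sample complexity on every $\mu$ with $\Delta(\mu)>0$ is
\[ O_k\left(L\cdot N^{2k/(k+1)}\right). \]
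\end{theorem}

The hidden constant depends only on $k$, and the exponent is below $2$ for all degrees. For $k=1$ the theorem recovers the instance optimality of mean estimation. For every $k\ge2$ it is tight at every confidence level.

\begin{theorem}\label{th:lb}
For every $k\ge2$, $0<\delta\le1/3$ and $x\ge1$, there are a kernel of degree $k$ on a finite domain and an additive tolerance such that every estimator draws $\Omega(L\cdot x^{2k/(k+1)})$ samples in expectation on some $\mu$ with $N(\mu)=O_k(x)$. The same holds for relative tolerance, with any $0<\eps\le1/2$.
\end{theorem}

Thus the theorem of \cite{Adar26} does not extend to all quadratic functionals, for which the price is $\OPT^{4/3}$. The hard kernels have exponentially large domains. On smaller domains our estimator does better, with no change to the algorithm.

\begin{theorem}\label{th:ub-finite}
Let $k\ge2$, $|\Omega|=D$ and $\ell=1+(\ln D)/L$. The estimator of Theorem \ref{th:ub} has expected sample complexity
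\[ O_k\left(L\cdot\left(N^{2-2/k}+(N^k\ell)^{2/(k+2)}\right)\right). \]
For $k=2$ this is $O((\OPT(\mu)+L)\sqrt\ell)$. For $k\ge3$ and $\ell\le N^{1-2/k}$ it is $O_k(L\cdot N^{2-2/k})$.
\end{theorem}

The exponent $2-2/k$ is also tight.

\begin{theorem}\label{th:lb-finite}
Let $k\ge3$ and $\delta=1/3$. For every sufficiently large even $D$, there are a kernel of degree $k$ on a domain of size $D$ and an additive tolerance such that every estimator draws $\Omega(D^{1-1/k})$ samples in expectation on some $\mu$ with $\OPT(\mu)=O_k(\sqrt D)$.
\end{theorem}

The table summarizes the worst case over kernels, for constant $\delta$. The lower bound on the ratio for $k=2$ comes from the proof of Theorem \ref{th:lb}.
\begin{center}
\begin{tabular}{l|l|l}
\textbf{Degree} & \textbf{Samples, any domain} & \textbf{Ratio to $N$, domain of size $D$}\\\hline
$k=1$ & $\Theta(N)$ & $\Theta(1)$\\
$k=2$ & $\Theta(N^{4/3})$ & $\Omega((\log D/\log\log D)^{1/4})$ and $O(\sqrt{\log D})$\\
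$k\ge3$ & $\Theta(N^{2k/(k+1)})$ & $\Omega(D^{1/2-1/k})$
\end{tabular}
\end{center}

On the collision kernel, the general algorithm also attains \eqref{eq:adar} (Section \ref{sec:collision}). We count only samples and make no claim about running time. We leave open the exact power of $\log D$ for $k=2$.

\section{Preliminaries}

The notations $O(\cdot)$ and $\lesssim$ hide constants that depend only on $k$. When the input $\mu$ is fixed, we write $\theta$ and $\Delta$ for $\theta(\mu)$ and $\Delta(\mu)$. The standard inequalities (A1)--(A7) are stated in Appendix \ref{apx}.

\paragraph{Measures}
Signed measures are elements of $\ell_1(\Omega)$. We write $\rho f=\sum_x\rho(x)f(x)$, $\rho^\pm$ for the positive and negative parts of $\rho$, and $\mathbf 1_x$ for the unit mass at $x$. The standard deviation of $f$ under $\pi$ is $\sd_\pi f$, and $\osc f=\sup f-\inf f$. For finite non-negative measures,
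\[ \chi^2(M\|M')=\sum_x\frac{(M(x)-M'(x))^2}{M'(x)}, \]
with $0/0=0$ and $c/0=\infty$ for $c>0$. The Poisson process $\PP(M)$ is the random multiset that contains each $x$ independently $\Poi(M(x))$ times.

\paragraph{Projections}
We extend $h$ to a multilinear form $h(\rho_1,\ldots,\rho_k)$ on signed measures, so $\theta(\mu)=h(\mu,\ldots,\mu)$. Let $\rho^\circ=\rho-\rho(\Omega)\mu$. The $j$th Hoeffding projection at $\mu$ is
\[ h_j(\rho_1,\ldots,\rho_j)=h(\rho_1^\circ,\ldots,\rho_j^\circ,\mu,\ldots,\mu). \]
It is the multilinear form of a bounded symmetric kernel. It is \emph{centered}, meaning that it vanishes whenever one argument is $\mu$. We call the argument positions \emph{slots}.

\paragraph{Far inputs}
We call $\nu$ \emph{far} from $\mu$ if $d=|\theta(\nu)-\theta(\mu)|>4\Delta(\mu)$. No answer is correct for both, since such an answer would give $d\le\Delta(\mu)+\Delta(\nu)\le2\Delta(\mu)+d/2$.

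\paragraph{Amplification}
Take the majority of $j$ independent runs of a test. By Chernoff bounds, an acceptance probability of at least $7/12$ becomes at least $1-e^{-j/72}$. An acceptance probability of at most $\delta\le1/3$ becomes at most $(4\delta(1-\delta))^{j/2}\le\delta^{j/20}$.

\section{Non-technical overview}

\paragraph{Upper bound}
The algorithm draws a separate sample for each slot and evaluates $h$ on the $k$ empirical distributions. It then measures how much this value changes if the observed points are slightly reweighted, or if a few arbitrary points are added. We call this sensitivity the \emph{radius}. The sample size is doubled until the radius is small, and the output is computed from fresh samples.

We bound the radius in terms of $\OPT(\mu)$ without finding a formula for $\OPT(\mu)$. Suppose that some estimator halts on $\mu$ after about $n$ samples. If $n$ samples from $\mu$ can be passed off as samples from a random distribution $\nu$, then $\theta(\nu)$ must be close to $\theta(\mu)$. We call such a construction a \emph{disguise}.

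Our first disguise is built from the algorithm's own data. The empirical distribution of $m$ samples can be mixed into $\mu$ with weight $\sqrt m/n$, since the competitor then sees only about one repetition among these points. An arbitrary point can be mixed in with weight $1/n$. The algorithm gives these objects weights $1$ and $1/m$, so it loses a factor $n/\sqrt m$ for each empirical slot and gains a factor $n/m$ for each arbitrary point. The worst term of the radius has one arbitrary point and $k-1$ empirical slots. It is small when $(n/m)(n/\sqrt m)^{k-1}\ll1$, that is, when $m\gg n^{2k/(k+1)}$.

This argument is too weak for the terms that carry the variance of the estimate. For them we need a second disguise, which correlates two slots. It plays the role of the random-sign constructions of Ingster and Paninski \cite{IS03,Pan08}, which underlie the collision lower bound of \cite{Adar26}, but it has to work for an arbitrary bilinear form. We subsample one slot with non-uniform weights and then multiply all masses by correlated log-normal variables, as in Kahane's multiplicative chaos \cite{Kah85}.

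\paragraph{Lower bound}
For Theorem \ref{th:lb}, the inputs are uniform distributions on graphs of polynomials over a finite field. With $t$ samples, a random polynomial of degree less than $t$ looks exactly like a random monic polynomial of degree $t$. An estimator that expects a particular graph only has to check that its samples are distinct points of that graph. For Theorem \ref{th:lb-finite}, the kernel is a random tensor. An $L_2$ identity test confirms any given input, while a general estimator would have to detect a weak spike in the tensor.

\section{Technical overview}

\subsection{The radius}

Fix an integer $p\ge1$, which will be $\Theta(L)$. For a sample size $m\ge2p$, let $r=p/m$.

\begin{definition}
A \emph{tilt} of a distribution $\pi$ is a signed measure $T$ with $T(\Omega)=0$ and $\sum_xT(x)^2/\pi(x)\le r$. A \emph{spike} is a signed measure $S$ with $S(\Omega)=0$ and $\|S\|_1\le2r$. Let $\cP(\pi)$ be the set of all sums $T+S$. For independent empirical distributions $\hmu_1,\ldots,\hmu_k$ of $m$ samples each, the \emph{estimate} and the \emph{radius} are
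\begin{align*}
\hat\theta_m&=h(\hmu_1,\ldots,\hmu_k),\\
W_m&=\sup\big\{|h(\xi_1,\ldots,\xi_k)|\ :\ \xi_i\in\cP(\hmu_i)\cup\{\hmu_i\}\text{ for all }i,\ \ \xi_i\ne\hmu_i\text{ for some }i\big\}.
\end{align*}
\end{definition}

For every bounded $f$ we have
\begin{equation}\label{eq:support}
\sup_{P\in\cP(\pi)}|Pf|=\sqrt r\,\sd_\pi f+r\osc f.
\end{equation}
So $W_m$ is a multilinear version of the empirical Bernstein bound \cite{MP09}, in the spirit of empirical likelihood \cite{Owe01}. It controls the error of the current estimate and also that of later estimates.

\begin{lemma}\label{lem:radius}
There is $C_1=C_1(k)\ge1$ with the following property. Let $m'\ge m$, and let $\hat\theta'$ be either a copy of $\hat\theta_{m'}$ independent of $W_m$, or $\hat\theta_m$ itself (with $m'=m$). For every $s\ge1$,
\[ \Pr\left[|\hat\theta'-\theta|>C_1s^k\sqrt{m/m'}\cdot W_m\right]\le C_1e^{-sp}. \]
\end{lemma}

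\subsection{Top-level algorithm}

From now on $p=\lceil C_0L\rceil$, for a sufficiently large $C_0=C_0(k)$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1:} \textsf{Estimate-Polynomial}$(\delta;\mu,h,\alpha,\eps)$

\smallskip
\textbf{Output:} a number in the range $\theta\pm\Delta$, with probability at least $1-\delta$.

\smallskip
For $m=2p,4p,8p,\ldots$:
\begin{enumerate}
\item Draw $km$ new samples and compute $\hat\theta_m$ and $W_m$.
\item Let $\hat\Delta_m\gets\alpha+\eps\hat\theta_m$.
\item If $4C_1W_m\le\hat\Delta_m$, draw $km$ new samples and return their estimate.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:top}
Algorithm 1 is an unbiased estimator. If $\Pr[W_m\le\Delta/(8C_1)]\ge7/8$ for every $m\ge m_0$, then its expected sample complexity on $\mu$ is $O(m_0+L)$.
\end{lemma}

\subsection{Disguises}

Fix $\mu$ and a real number $n>0$.

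\begin{definition}
A \emph{$j$-stream disguise} is a joint distribution of finite multisets $X=(X_1,\ldots,X_j)$, a random variable $U$, and finite non-negative measures $M_1,\ldots,M_j$ that are determined by $U$. Its \emph{defect} and its \emph{cost} are, respectively,
\[ \dtv\big(\law(X),\PP(n\mu)^{\otimes j}\big)\qquad\text{and}\qquad \E\Big[\KL\Big(\law(X\mid U)\,\Big\|\,\textstyle\bigotimes_i\PP(nM_i)\Big)\Big]. \]
Finite non-negative measures $M_1',\ldots,M_j'$ are \emph{$\kappa$-close} if $\chi^2(M_i\|M_i')\le\kappa p/n$ for all $i$.
\end{definition}

The \emph{trivial} disguise has $X\sim\PP(n\mu)^{\otimes j}$, a constant $U$ and $M_i=\mu$. Its defect and cost are zero. The next lemma is the only place where the upper bound uses the definition of $\OPT$.

\begin{lemma}\label{lem:disguise}
Let $C_2=4(4k)^k$. For all $\kappa\ge1$ and $\eta>0$ there is $C=C(k,\kappa,\eta)$ such that the following holds whenever $n\ge CpN$. Take a $j$-stream disguise, $1\le j\le k$, with defect at most $\eta$ and cost at most $\kappa p$. Outside an event of probability at most $3\eta$, all $\kappa$-close measures satisfy
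\begin{equation}\label{eq:disguise}
|h_j(M_1',\ldots,M_j')|\le C_2\Delta\prod_{i=1}^jM_i'(\Omega).
\end{equation}
\end{lemma}

\subsection{A disguise for bilinear forms}

Let $A$ be a bounded symmetric centered kernel of degree two. Let $\|A\|_2$ be its norm in $L^2(\mu\times\mu)$ and $\|A\|_\op$ its operator norm on $L^2(\mu)$. Let $\|A\|_{2,\infty}=\sup_x\|A(x,\cdot)\|_{L^2(\mu)}$ and $\|A\|_\infty=\sup_{x,y}|A(x,y)|$, with suprema over the whole domain. Define
\[ \Gamma(A)=\frac{\sqrt p}{n}\|A\|_2+\frac pn\|A\|_\op+\Big(\frac pn\Big)^{3/2}\|A\|_{2,\infty}+\Big(\frac pn\Big)^2\|A\|_\infty. \]
These are the four terms of the Gin\'e--Lata{\l}a--Zinn inequality \cite{GLZ00}.

\begin{lemma}\label{lem:bilinear}
There are absolute constants $c_0>0$ and $\kappa_0\ge2$ such that, for $n\ge4p$ and every such $A$, there is a two-stream disguise with defect zero, cost at most $\kappa_0p$, and the following property. With probability at least $c_0$, there are $\kappa_0$-close measures $M_1',M_2'$, each of mass at most $\kappa_0$, with $|A(M_1',M_2')|\ge c_0\Gamma(A)$.
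\end{lemma}

\subsection{Bounding the radius}

\begin{lemma}\label{lem:width}
There is $C_3=C_3(k)$ with the following property. Let $C_3pN\le n\le m\le n^2/p$, and put $a=n/m\le1$ and $b=n/\sqrt{mp}\ge1$. With probability at least $7/8$,
\begin{equation}\label{eq:width}
W_m\lesssim\Delta\left(\sqrt a+ab^{k-1}\right).
\end{equation}
If $k\ge2$ and $|\Omega|=D$, then with probability at least $7/8$,
\begin{equation}\label{eq:width-finite}
W_m\lesssim\Delta\left(\sqrt a+(a+a^2\ell)b^{k-2}+a^{3/2}b^{k-3/2}\right),
\end{equation}
where the last term is omitted for $k=2$.
\end{lemma}

Lemmas \ref{lem:top} and \ref{lem:width} give both upper bounds in Section \ref{sec:top}.

\section{The radius}

We first treat one slot, allowing a seminorm that will absorb the other slots.

\begin{lemma}\label{lem:slot}
Let $\cF$ be a uniformly bounded family of functions, and let $\|\rho\|=\sup_{f\in\cF}|\rho f|$. Let $\hmu$ and $\hmu'$ be empirical distributions of $m$ and $m'\ge m$ samples, possibly dependent on each other. Put $\beta=\sup_{P\in\cP(\hmu)}\|P\|$. For every $s\ge1$, with probability $1-O(e^{-sp})$:
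\begin{itemize}
\item[(a)] $\|\mu\|+\|\hmu'\|\lesssim\|\hmu\|+s\beta$.
\item[(b)] If $\cF$ consists of one function, then $\|\hmu'-\mu\|\lesssim s\beta\sqrt{m/m'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=\sup_{f\in\cF}(\sqrt{sr}\,\sd_\mu f+sr\osc f)$. We apply (A1)--(A3) with $u=sp$. Using (A2) for one fixed function that attains at least half of this supremum, and then \eqref{eq:support}, we get $\gamma\lesssim s\beta$. Part (b) now follows from (A1).

Using (A1) for one fixed function with $|\mu f|\ge\|\mu\|/2$, we get $\|\mu\|\lesssim\|\hmu\|+\gamma$. The distribution $\hmu'$ is the average of the empirical distributions of its subsamples of size $m$, so $\E\|\hmu'-\mu\|\le\E\|\hmu-\mu\|$. The two sides of (A3) give
\[ \|\hmu'-\mu\|\lesssim\E\|\hmu'-\mu\|+\gamma\le\E\|\hmu-\mu\|+\gamma\lesssim\|\hmu-\mu\|+\gamma. \]
Part (a) follows by the triangle inequality.
\end{proof}

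\begin{proof}[Proof of Lemma \ref{lem:radius}]
Write $\hat\theta'=h(\hmu_1',\ldots,\hmu_k')$. In both cases of the lemma, the $k$ pairs $(\hmu_i,\hmu_i')$ are independent. The difference $\hat\theta'-\theta$ telescopes into $k$ terms of the form
\[ h(\rho_1,\ldots,\rho_{i-1},\hmu_i'-\mu,\rho_{i+1},\ldots,\rho_k),\qquad\rho_j\in\{\mu,\hmu_j'\}. \]
Fix one term. Condition on the slots other than $i$ and apply Lemma \ref{lem:slot}(b). This bounds the term by $O(s\sqrt{m/m'})$ times the supremum of its absolute value when $\hmu_i'-\mu$ is replaced by $\xi_i\in\cP(\hmu_i)$.

Now process the other slots one at a time. When we reach slot $j$, the current supremum is a seminorm of $\rho_j$, and this seminorm is determined by the samples of the other slots. Condition on those samples. By Lemma \ref{lem:slot}(a), we can replace $\rho_j$ by a supremum over $\xi_j\in\cP(\hmu_j)\cup\{\hmu_j\}$ and lose a factor $O(s)$. The final supremum is at most $W_m$. A union bound over the $k^2$ applications completes the proof.
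\end{proof}

\section{Top-level algorithm}\label{sec:top}

\begin{proof}[Proof of Lemma \ref{lem:top}]
Suppose that $W_m\le\Delta/(8C_1)$ and $|\hat\theta_m-\theta|\le C_1W_m$. Then $\hat\Delta_m\ge\Delta/2\ge4C_1W_m$, so the round stops. By Lemma \ref{lem:radius}, the second condition fails with probability at most $C_1e^{-p}\le1/8$. Each round with $m\ge m_0$ therefore stops with probability at least $3/4$. The rounds are independent and their costs double, so the expected cost is $O(m_0+p)$.

We always have $W_m\lesssim\|h\|_\infty\sqrt{p/m}$, so the algorithm halts almost surely when $\Delta>0$. The output uses fresh samples and is therefore unbiased. If $\Delta=0$, then $h\ge0$ and $\theta=0$, so any output is almost surely $0$. It remains to bound the error probability when $\Delta>0$.

Call a round size $m$ \emph{unsafe} if $\Pr[|\hat\theta_m-\theta|>\Delta]>\delta/2$. Since $\hat\theta_m\to\theta$ in probability, there are finitely many unsafe sizes. If there are none, we are done. Otherwise, let $m^*$ be the largest. It suffices to show that the algorithm stops at some $m\le m^*$ with probability at most $\delta/2$. Fix such an $m$, let $t=m^*/m$, and split the event $4C_1W_m\le\hat\Delta_m$ into two cases.

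Case I. $\hat\Delta_m\le2t^{1/4}\Delta$. For $s=t^{1/(4k)}$ we then have $C_1s^kt^{-1/2}W_m\le\Delta/2$. An independent copy of $\hat\theta_{m^*}$ errs by more than $\Delta$ with probability greater than $\delta/2$. By independence and Lemma \ref{lem:radius}, Case I has probability at most $(2/\delta)C_1\exp(-pt^{1/(4k)})$.

Case II. $\hat\Delta_m>2t^{1/4}\Delta$. Since $\hat\Delta_m\ge0$ has mean $\Delta$, this has probability at most $t^{-1/4}$. It also forces $|\hat\theta_m-\theta|>C_1W_m$, as otherwise $\hat\Delta_m\le\Delta+\hat\Delta_m/8$ and so $\hat\Delta_m<2\Delta$. Hence Case II has probability at most $\min\{t^{-1/4},C_1e^{-p}\}\le\sqrt{C_1}\,t^{-1/8}e^{-p/2}$.

Summing over $t=1,2,4,\ldots$ gives $O(e^{-p}/\delta+e^{-p/2})$, which is at most $\delta/2$ for large $C_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:ub} and \ref{th:ub-finite}]
Let $y=m/p\ge C_3N$. Apply Lemma \ref{lem:width} with $n=zp$, where $z=\max\{C_3N,\sqrt y\}$. Then $a=z/y$ and $b=z/\sqrt y$. If $z=\sqrt y$, then \eqref{eq:width} gives $W_m\lesssim\Delta y^{-1/4}$. Otherwise $z=C_3N$, and
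\begin{gather*}
\sqrt a\lesssim\sqrt{\frac Ny},\qquad ab^{k-1}\lesssim\frac{N^k}{y^{(k+1)/2}},\\
ab^{k-2}\lesssim\frac{N^{k-1}}{y^{k/2}},\qquad a^2\ell\,b^{k-2}\lesssim\frac{N^k\ell}{y^{(k+2)/2}},\qquad a^{3/2}b^{k-3/2}\lesssim\frac{N^k}{y^{(2k+3)/4}}.
\end{gather*}
By \eqref{eq:width}, the hypothesis of Lemma \ref{lem:top} holds with $m_0=O(pN^{2k/(k+1)})$. By \eqref{eq:width-finite}, it holds with $m_0=O(p(N^{2-2/k}+(N^k\ell)^{2/(k+2)}))$. For the last term we used that $4k/(2k+3)\le2-2/k$ when $k\ge3$.
\end{proof}

\section{Disguises}

\subsection{From an estimator to a bound on disguises}

\begin{proof}[Proof of Lemma \ref{lem:disguise}]
In this proof the constants may also depend on $\kappa$ and $\eta$. Put $\Lambda=(\kappa p+1)/\eta$.

\emph{A test for $\theta$.} Take an estimator whose expected cost on $\mu$ is at most $\OPT(\mu)+1$. Accept if it halts within $12(\OPT(\mu)+1)$ samples with an answer that is correct for $\mu$. This test accepts $\mu$ with probability at least $7/12$, and accepts any far input with probability at most $\delta$.

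Since $p=O(L)$, a constant number of repetitions gives a test with $n_0=O(pN)$ samples and two guarantees. It rejects $\mu$ with probability at most $4^{-k}\eta/2$. It accepts any far input with probability at most $\exp(-2\Lambda-k\kappa p)$.

\emph{A test for $h_j$.} Let $\nu_1,\ldots,\nu_j$ be distributions. The value $h_j(\nu_1,\ldots,\nu_j)$ is a signed sum of $2^j$ terms $h(\nu_1',\ldots,\nu_k')-\theta$, where $\nu_i'\in\{\nu_i,\mu\}$ for $i\le j$ and $\nu_i'=\mu$ for $i>j$. By polarization,
\[ h(\nu_1',\ldots,\nu_k')-\theta=\frac1{k!}\sum_{\emptyset\ne J\subseteq[k]}(-1)^{k-|J|}|J|^k\bigg(\theta\Big(\frac1{|J|}\sum_{i\in J}\nu_i'\Big)-\theta\bigg). \]
So there is a list of at most $4^k$ mixtures of $\mu,\nu_1,\ldots,\nu_j$, with fixed weights, such that $|h_j(\nu_1,\ldots,\nu_j)|\le C_2\Delta$ unless one of the mixtures is far.

Given multisets $X_1,\ldots,X_j$, reject if one of them has fewer than $n_0$ points. Otherwise, order each at random and treat $X_i$ as a stream of samples from $\nu_i$. Using these streams and private samples from $\mu$, run the test for $\theta$ on every mixture in the list. The streams may be reused for different mixtures. Accept if all runs accept.

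For $n\ge CpN$ with $C$ large, this test accepts $\PP(n\mu)^{\otimes j}$ with probability at least $1-\eta$. Suppose that $M'$ violates \eqref{eq:disguise}. Conditioned on its size, $\PP(nM_i')$ consists of independent samples from $M_i'/M_i'(\Omega)$. Hence the test accepts $\bigotimes_i\PP(nM_i')$ with probability at most $\exp(-2\Lambda-k\kappa p)$.

\emph{Change of measure.} Call $U$ \emph{bad} if the test accepts $\bigotimes_i\PP(nM_i)$ with probability at most $e^{-\Lambda}$. If some $\kappa$-close $M'$ violates \eqref{eq:disguise}, then $U$ is bad, by the second inequality of (A6) and the likelihood-ratio formula in (A5).

Run the test on the streams $X$ of the disguise. By the first inequality of (A6),
\[ \Pr[U\text{ is bad and the test accepts}]\le(\kappa p+1)/\Lambda=\eta. \]
The test rejects with probability at most $2\eta$, since the defect is at most $\eta$. So $U$ is bad with probability at most $3\eta$.
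\end{proof}

\subsection{The empirical disguise}

\begin{lemma}\label{lem:empirical}
Let $p\le m\le n^2/p$ and $b=n/\sqrt{mp}$. There is a one-stream disguise with cost at most $p$ and defect at most $\sqrt{p/m}$, in which $U$ is a sequence of $m$ independent samples from $\mu$, with empirical distribution $\hmu$, and $M=(1-1/b)\mu+\hmu/b$.
\end{lemma}

\begin{proof}
Let $q=\sqrt{p/m}=n/(bm)$. Form $X$ by keeping each point of $U$ independently with probability $q$, and adding an independent $\PP(n(1-1/b)\mu)$. By (A5), the defect is at most $\dtv(\Bin(m,q),\Poi(mq))\le q$. Given $U$, the process $\PP(nM)$ is formed in the same way, but with $\Poi(q)$ copies of each point. By data processing and (A5), the cost is at most $mq^2=p$.
\end{proof}

\paragraph{Combining disguises}
Suppose that we draw one disguise $(X,U)$ and then a second disguise $(X',U')$ on other streams, using fresh randomness. The second may be chosen as a function of $U$. Given $(U,U')$, the streams $X$ and $X'$ are independent, and the law of $X$ is $\law(X\mid U)$. The costs therefore add. The defects add as well, in the sense that the combined defect is at most their sum.

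\section{A disguise for bilinear forms}

This section proves Lemma \ref{lem:bilinear}. All constants here are absolute. Let $\tau=(\sqrt p/n)\|A\|_2$ be the first term of $\Gamma(A)$.

\subsection{The case where another term is large}

Suppose that one of the other three terms is at least $\tau/2$. The largest of the three is then at least $\Gamma(A)/5$. We use the trivial disguise and $M_i'=\mu+\rho_i$. Each $\rho_i$ is either $(p/n)\mathbf 1_x$ for some $x\in\Omega$, or $\sqrt{p/n}\,g\mu$ for some $g\ge0$ with $\|g\|_{L^2(\mu)}\le1$.

Both choices give $\chi^2(\mu\|M_i')\le p/n$ and $M_i'(\Omega)\le2$, and $A(M_1',M_2')=A(\rho_1,\rho_2)$. Splitting functions into positive and negative parts shows that the supremum of $|A(\rho_1,\rho_2)|$ is at least a quarter of each of the three terms. This proves the lemma in this case.

\subsection{The construction}

Now suppose that the other three terms are less than $\tau/2$, so $\Gamma(A)\le3\tau$. Rescale $A$ so that $\|A\|_2=\sqrt p/n$. Write $A_{xy}=A(x,y)$ and $\sigma(x)=\|A(x,\cdot)\|_{L^2(\mu)}$. Our assumptions give $\sigma(x)^2\le1/(4n)$ and
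\begin{equation}\label{eq:normal}
\tau=\|A\|_2^2=\frac p{n^2},\qquad|A_{xy}|\le1,\qquad\omega(x):=\sigma(x)^2+\tau\le\frac1{2n}.
\end{equation}

\paragraph{The population}
Draw $V\sim\PP(\mu/\omega)$, which is finite almost surely, and regard its points as distinct. We use the index set $V\sqcup\supp\mu$. The first part represents slot 1 and the second represents slot 2. Give the indices the weights $\pi_x=\omega(x)$ for $x\in V$ and $\pi_y=\mu(y)$ for $y\in\supp\mu$.

By symmetry of $A$, there is a finite set of pairs $(x,y)$ with $\sigma(y)\le\sigma(x)$ that carries at least a third of $\|A\|_2^2$. Let $A^0$ equal $A$ on this set and $0$ elsewhere. For $x\in V$ and $y\in\supp\mu$, let
\[ \bar A_{xy}=\begin{cases}A^0_{xy}&\text{if }\sum_{x'\in V}(A^0_{x'y})^2\le3,\\0&\text{otherwise.}\end{cases} \]
We track three functions of $V$:
\[ Q=\sum_{x\in V}\sum_y\pi_x\pi_y\bar A_{xy}^2,\qquad R=\sum_{x\in V}\pi_x^2,\qquad\Psi=\sum_y\pi_y\Big(\sum_{x\in V}\pi_xA_{xy}\Big)^2. \]
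Since $\sigma(x)^2\le\pi_x$, we have $Q\le R$.

\begin{lemma}[Technical lemma]\label{lem:population}
With probability $\Omega(1)$, we have $Q\ge\tau/12$, $R\lesssim\tau$ and $\Psi\lesssim\tau/n$. Also, $\E R=2\tau$.
\end{lemma}

\begin{lemma}[Technical lemma]\label{lem:covariance}
For every $V$ there is a positive semidefinite matrix $K$, indexed by $V\sqcup\supp\mu$ and with finitely many non-zero entries, such that $K_{xy}=\bar A_{xy}$ for $x\in V$ and $y\in\supp\mu$. Moreover, with $\lambda_v=\sum_w\pi_wK_{vw}^2$,
\[ |K_{vw}|\le3,\qquad\lambda_v\le3/n,\qquad\sum_v\pi_v\lambda_v\le5R. \]
\end{lemma}

\paragraph{The streams and the measures}
Let $q_v=n\pi_v$. Given $V$, draw independent counts $B_x\sim\Ber(q_x)$ for $x\in V$ and $B_y\sim\Poi(q_y)$ for $y\in\supp\mu$. These counts define $X_1$ and $X_2$. By Poisson thinning, the two streams are independent copies of $\PP(n\mu)$, so the defect is zero.

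Draw $G\sim\mathcal N(0,K)$, independently of $B$ given $V$, and let
\[ \phi=K(B-q),\qquad u=\phi+G,\qquad Z_v=e^{G_v-K_{vv}/2},\qquad U=(V,u). \]
The measures $M_1,M_2$ put mass $\pi_ve^{u_v-K_{vv}/2}=\pi_vZ_ve^{\phi_v}$ on each index $v$ of their slot. The measures $M_1',M_2'$ put mass $\pi_vZ_v$ on it. Masses of indices that are the same element of $\Omega$ are added. Let $Y=A(M_1',M_2')$.

\begin{lemma}[Technical lemma]\label{lem:moments}
$\E[Y\mid V]\ge Q/2$ and $\E[Y^2\mid V]\lesssim R^2+\sqrt R\,(R/n+\Psi)$.
\end{lemma}

\subsection{Analysis of the construction}

\paragraph{Cost}
Condition on $V$. Both Bernoulli and Poisson counts satisfy $\E e^{t(B_w-q_w)}\le\exp(q_w(e^t-1-t))$. Lemma \ref{lem:covariance} and Jensen's inequality therefore give
\begin{equation}\label{eq:mgf}
1\le\E e^{t\phi_v}\le\exp(O(n\lambda_v))\le1+O(n\lambda_v)\qquad\text{for }t\in\{1,2\}.
\end{equation}
Let $z_v=e^{u_v-K_{vv}/2}$. By data processing, the cost is at most the expected divergence of $\law(B\mid u)$ from $\bigotimes_v\Poi(q_vz_v)$. Writing $I$ for mutual information, this expected divergence equals
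\[ I(B;u)+\KL\Big(\law(B)\,\Big\|\,\textstyle\bigotimes_v\Poi(q_v)\Big)+\displaystyle\sum_vq_v(\E z_v-1)-\sum_v\E[B_v\ln z_v]. \]
We bound the four terms.
\begin{itemize}
\item $I(B;u)\le\E\,\KL(\mathcal N(\phi,K)\|\mathcal N(0,K))=\frac12\E[(B-q)^\top K(B-q)]=\frac12\sum_vK_{vv}\Var B_v$.
\item The second term is at most $\sum_{x\in V}q_x^2=n^2R$, by (A5).
\item Since $\E z_v=\E e^{\phi_v}$, the third term is $O(n^2\sum_v\pi_v\lambda_v)=O(n^2R)$, by \eqref{eq:mgf}.
\item $\E[B_v\ln z_v]=K_{vv}\Var B_v-q_vK_{vv}/2$.
\end{itemize}
The first and last terms together contribute at most
\[ \tfrac12\sum_vK_{vv}(q_v-\Var B_v)=\tfrac12\sum_{x\in V}K_{xx}q_x^2=O(n^2R). \]
Averaging over $V$, the cost is $O(n^2\tau)=O(p)$.

\paragraph{Closeness}
Merging indices does not increase $\chi^2$. By \eqref{eq:mgf},
\[ \E\big[\chi^2(M_1\|M_1')+\chi^2(M_2\|M_2')\big]\le\E\sum_v\pi_vZ_v(e^{\phi_v}-1)^2\lesssim n\E R\lesssim p/n. \]
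Also, $\E M_i'(\Omega)=1$.

\paragraph{Value}
On the event of Lemma \ref{lem:population}, Lemma \ref{lem:moments} gives $\E[Y\mid V]\ge\tau/24$ and $\E[Y^2\mid V]\lesssim\tau^2+\tau^{3/2}/n\lesssim\tau^2$. By (A7), $Y\ge\tau/48$ with probability at least some absolute constant $c>0$. By Markov's inequality, for large $\kappa_0$, the closeness and mass requirements fail with probability at most $c/2$. Since $\Gamma(A)\le3\tau$, this proves Lemma \ref{lem:bilinear}.\qed

\subsection{Deferred proofs of technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:population}]
Whenever $A^0_{xy}\ne0$ we have $\omega(x)\ge\omega(y)$. So for every $y$,
\[ \E\sum_{x\in V}(A^0_{xy})^2=\sum_{x\in\Omega}\frac{\mu(x)(A^0_{xy})^2}{\omega(x)}\le\frac{\sigma(y)^2}{\omega(y)}\le1. \]
The sum is thus at most $2$ with probability at least $1/2$, and adding one point to $V$ increases it by at most $1$. The Mecke formula (A5) gives $\E Q\ge\frac12\|A^0\|_2^2\ge\tau/6$.

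By (A5) and \eqref{eq:normal}, $\E R=\sum_x\mu(x)\omega(x)=2\tau$ and $\Var R=\sum_x\mu(x)\omega(x)^3\le\tau/(2n^2)\le\tau^2$. So $\E Q^2\le\E R^2\le5\tau^2$, and (A7) gives $\Pr[Q\ge\tau/12]\ge1/720$.

Since $A$ is centered, $\sum_{x\in V}\pi_xA_{xy}$ has mean zero. Its variance is $\sum_x\mu(x)\omega(x)A_{xy}^2$, so $\E\Psi\le\tau/(2n)$. Markov's inequality for $R$ and $\Psi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:covariance}]
If $V$ is empty, take $K=0$. Otherwise, let $\Pi$ be the diagonal matrix with entries $\pi_x$, $x\in V$. Let $F_{xy}=\sqrt{\pi_x\pi_y}\,\bar A_{xy}$, and let $F_y$ be the $y$th column of $F$. Define
\[ H=(FF^\top+\Pi^2)^{1/2},\qquad\tilde K=\begin{pmatrix}H&F\\F^\top&F^\top H^{-1}F\end{pmatrix},\qquad K_{vw}=\frac{\tilde K_{vw}}{\sqrt{\pi_v\pi_w}}. \]
The matrix $H$ is positive definite and its Schur complement is zero, so $\tilde K\succeq0$. Note that $\pi_v\lambda_v=(\tilde K^2)_{vv}$.

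For $x\in V$ we have $(FF^\top)_{xx}\le\pi_x\sigma(x)^2\le\pi_x^2$. Hence $(\tilde K^2)_{xx}=2(FF^\top)_{xx}+\pi_x^2\le3\pi_x^2$. This gives $\lambda_x\le3\pi_x\le3/n$ and $K_{xx}^2\le\lambda_x/\pi_x\le3$.

For $y\in\supp\mu$, the inequality $H^{-1}FF^\top H^{-1}\preceq I$ gives $(\tilde K^2)_{yy}\le2\|F_y\|^2$. Hence $\lambda_y\le2\sum_x\pi_x\bar A_{xy}^2\le3/n$. The square root is operator monotone, so $H\succeq\Pi$, and
\[ K_{yy}\le F_y^\top\Pi^{-1}F_y/\pi_y=\sum_{x\in V}\bar A_{xy}^2\le3. \]
Since $K\succeq0$, all its entries are at most $3$ in absolute value. Finally, $\sum_v\pi_v\lambda_v\le3R+2Q\le5R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Condition on $V$. Below, $x,x'$ range over $V$ and $y,y'$ over $\supp\mu$, and all norms are in $L^2$ with weights $\pi$. Let $f_{xy}=A_{xy}e^{\bar A_{xy}}$. Each $\bar A_{xy}$ is $A_{xy}$ or $0$, and has absolute value at most $1$. Therefore
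\begin{equation}\label{eq:f}
\tfrac12\bar A_{xy}^2\le f_{xy}-A_{xy}\le2\bar A_{xy}^2.
\end{equation}
We have $\E Y=\sum\pi_x\pi_yf_{xy}$ and $\sum_y\pi_yA_{xy}=0$, so $Q/2\le\E Y\le2Q$.

Let $\Sigma$ be the covariance matrix of the variables $G_x+G_y$, indexed by the pairs $(x,y)$. Then
\[ \E Y^2=\sum\pi_x\pi_y\pi_{x'}\pi_{y'}f_{xy}f_{x'y'}\exp(\Sigma_{xy,x'y'}). \]
Adding to $\Sigma$ the covariance matrix of the variables $G_x-G_y$ gives the matrix with entries $2K_{xx'}+2K_{yy'}$. By the Schur product theorem, the entrywise exponential is monotone on positive semidefinite matrices. So the sum can only increase if we replace $\exp(\Sigma_{xy,x'y'})$ by
\[ (1+J_{xx'})(1+J_{yy'}),\qquad J_{vw}=e^{2K_{vw}}-1. \]
By Lemma \ref{lem:covariance}, $|J_{vw}|\lesssim|K_{vw}|$. On each slot, the operator with kernel $J$ thus has Hilbert--Schmidt norm $O(\sqrt R)$. Expanding the product gives
\[ \E Y^2\le(\E Y)^2+O(\sqrt R)\left(\|f^{\mathrm{row}}\|^2+\|f^{\mathrm{col}}\|^2\right)+O(R)\|f\|^2, \]
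where $f^{\mathrm{row}}_x=\sum_y\pi_yf_{xy}$ and $f^{\mathrm{col}}_y=\sum_x\pi_xf_{xy}$.

We have $\|f\|^2\le e^2\sum_x\pi_x\sigma(x)^2\lesssim R$. By \eqref{eq:f}, $|f^{\mathrm{row}}_x|\le2\pi_x$, so $\|f^{\mathrm{row}}\|^2\lesssim R/n$. Again by \eqref{eq:f}, $f^{\mathrm{col}}_y$ differs from $\sum_x\pi_xA_{xy}$ by at most $2\sum_x\pi_x\bar A_{xy}^2$. This quantity is at most $3/n$ and its $\pi$-weighted sum over $y$ is $2Q$, so $\|f^{\mathrm{col}}\|^2\lesssim\Psi+Q/n$. The lemma follows since $Q\le R$.
\end{proof}

\section{Bounding the radius}

\subsection{General kernels}

\begin{proof}[Proof of Lemma \ref{lem:width}]
In the definition of $W_m$, write each argument as $T_i+S_i$ or as $\mu+\hmu_i^\circ$, and expand. This gives at most $2^k$ terms $h_j(\xi_1,\ldots,\xi_j)$. After renumbering the slots, each $\xi_i$ is a spike, a tilt of $\hmu_i$, or $\hmu_i$ itself, and at least one is not $\hmu_i$. Define the \emph{order} of a term as its number of spikes plus half its number of tilts.

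Each bound below holds simultaneously for all spikes and tilts in the given slots. We use $O(1)$ such bounds in total. We take $\eta=\eta(k)$ in Lemma \ref{lem:disguise} small enough, and the constants in Markov's inequality large enough, that the total failure probability is at most $1/8$. We take $\kappa=\kappa_0+k$ and then choose $C_3$ large. In particular $k\sqrt{p/m}\le\eta$.

\emph{Step 1: a term of order $o$ is $O(\Delta a^ob^{j-o})$.} Apply Lemma \ref{lem:disguise} to $j$ independent empirical disguises (Lemma \ref{lem:empirical}), so $M_i=(1-1/b)\mu+\hmu_i/b$. Take $M_i'=M_i+\rho_i$, where $\rho_i$ is $0$, $S_i^\pm/a$ or $T_i^\pm/\sqrt{ab}$. These measures have mass at most $2$. They are $1$-close, since $r/a=p/n$ and
\[ \chi^2\Big(M_i\,\Big\|\,M_i+\frac{S_i^\pm}a\Big)\le\frac{S_i^\pm(\Omega)}a\le\frac ra,\qquad
\chi^2\Big(M_i\,\Big\|\,M_i+\frac{T_i^\pm}{\sqrt{ab}}\Big)\le\sum_x\frac{T_i(x)^2/(ab)}{\hmu_i(x)/b}\le\frac ra. \]
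So $h_j(M_1',\ldots,M_j')=O(\Delta)$ for all these choices. Taking differences, the same holds with any of the arguments replaced by $\rho_i$. Since $M_i^\circ=\hmu_i^\circ/b$, rescaling contributes a factor $a$ for each spike, $\sqrt{ab}$ for each tilt and $b$ for each empirical argument. The product of these factors is $a^ob^{j-o}$.

\emph{Step 2: terms with $j=1$ are $O(\Delta\sqrt a)$.} A spike is covered by Step 1. For a tilt, $|h_1(T)|\le\sqrt r\|h_1\|_{L^2(\hmu_1)}\lesssim\sqrt r\|h_1\|_{L^2(\mu)}$ by Markov's inequality. If this norm is non-zero, let $g=h_1/\|h_1\|_{L^2(\mu)}$. Lemma \ref{lem:disguise}, with the trivial disguise and $M'=\mu+\sqrt{p/n}\,g^\pm\mu$, gives $\sqrt{p/n}\,\|h_1\|_{L^2(\mu)}\lesssim\Delta$, as required.

\emph{Step 3: reduction to a bilinear form.} Let $j\ge2$, and suppose that all arguments after the first two are empirical. Put $A=h_j(\cdot,\cdot,\hmu_3,\ldots,\hmu_j)$. We claim that, with probability at least $1-3\eta/c_0$,
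\begin{equation}\label{eq:gamma}
\Gamma(A)\lesssim\Delta b^{j-2}.
\end{equation}
Use empirical disguises in slots $3,\ldots,j$. In slots 1 and 2, use the disguise of Lemma \ref{lem:bilinear} for the kernel $h_j(\cdot,\cdot,M_3,\ldots,M_j)=b^{2-j}A$. The combined disguise has cost at most $\kappa p$ and defect at most $\eta$. Whenever $c_0b^{2-j}\Gamma(A)>C_2\kappa_0^2\Delta$, inequality \eqref{eq:disguise} fails with conditional probability at least $c_0$. The claim follows from Lemma \ref{lem:disguise}.

\emph{Step 4: terms of order $1/2$ with $j\ge2$.} Put the tilt in slot 1 and condition on $A$. We have $|A(T_1,\hmu_2)|\le\sqrt r\,\|A(\cdot,\hmu_2)\|_{L^2(\hmu_1)}$. Since $A$ is centered, the square of this norm has mean $\|A\|_2^2/m$. By Markov's inequality and \eqref{eq:gamma},
\[ |A(T_1,\hmu_2)|\lesssim\frac{\sqrt p}m\|A\|_2\le a\Gamma(A)\lesssim\Delta ab^{j-2}. \]

Terms of order at least $1$ are $O(\Delta ab^{k-1})$ by Step 1. Together with Steps 2 and 4, this proves \eqref{eq:width}.

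\emph{Step 5: finite domains.} A term with three or more non-empirical arguments occurs only for $k\ge3$. Its order is at least $3/2$, so it is $O(\Delta a^{3/2}b^{k-3/2})$ by Step 1. After Steps 2 and 4, the remaining terms are
\[ A(S_1,\hmu_2),\qquad A(S_1,S_2),\qquad A(S_1,T_2),\qquad A(T_1,T_2), \]
with $A$ as in Step 3. Condition on $A$, and let $v=\|A\|_{2,\infty}+\sqrt{r\ell}\,\|A\|_\infty$. Note that $r\ell\ge(1+\ln D)/m$. Apply (A1) to the functions $A(x,\cdot)$ and $A(x,\cdot)^2$, and take a union bound over $x\in\Omega$. This gives
\[ \max_x|A(\mathbf 1_x,\hmu_2)|\lesssim\sqrt{r\ell}\,v,\qquad\max_x\|A(x,\cdot)\|_{L^2(\hmu_2)}\lesssim v. \]
So the first three terms are $O(r\sqrt{r\ell}\,v)$.

For the fourth, let $\|A\|_{\pi,\pi'}$ be the spectral norm of the matrix with entries $\sqrt{\pi(x)\pi'(y)}\,A(x,y)$. For a fixed $\pi$, apply (A4) to the vectors $\sqrt\pi\,A(\cdot,y)$ with $y\sim\mu$:
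\[ \E\|A\|_{\pi,\hmu}^2\le2\|A\|_{\pi,\mu}^2+r\ell\max_y\|A(\cdot,y)\|_{L^2(\pi)}^2. \]
Use this first with $(\pi,\hmu)=(\mu,\hmu_2)$ and then with $(\pi,\hmu)=(\hmu_2,\hmu_1)$. By symmetry of $A$ and Markov's inequality, $|A(T_1,T_2)|\le r\|A\|_{\hmu_1,\hmu_2}\lesssim r(\|A\|_\op+\sqrt{r\ell}\,v)$.

Since $r=ap/n$, all four terms are $O((a+a^{3/2}\sqrt\ell+a^2\ell)\Gamma(A))=O((a+a^2\ell)\Gamma(A))$. With \eqref{eq:gamma}, this proves \eqref{eq:width-finite}.
\end{proof}

\subsection{The collision norm}\label{sec:collision}

For a particular kernel, the radius can often be bounded directly. Let $h$ be the indicator of equality, so $\theta=\|\mu\|_2^2$. Take $\alpha=0$ and $\delta=1/3$, so $r=O(1/m)$.

Let $\lambda=\max_{i,x}\hmu_i(x)$. The quantity $(m\lambda-1)^2$ is at most the total number of ordered collisions within the two samples, so $\E\lambda\lesssim\sqrt\theta+1/m$. Every $P\in\cP(\hmu_i)$ has Euclidean norm at most $\sqrt{r\lambda}+2r$. Viewing $\hmu_2$ as a function on $\Omega$, we also have
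\[ \E(\sd_{\hmu_1}\hmu_2)^2\le\sum_x\mu(x)\E(\hmu_2(x)-\theta)^2\le t_\mu\theta^2+\theta/m. \]
By \eqref{eq:support} and Cauchy--Schwarz, $\E W_m\lesssim\theta\sqrt{t_\mu/m}+\sqrt\theta/m+1/m^2$. Markov's inequality and Lemma \ref{lem:top} now recover Adar's bound \eqref{eq:adar}.

\section{Tools for the lower bounds}

To bound $\OPT(\mu)$ from above, it is enough to confirm the answer $\theta(\mu)$.

\begin{lemma}\label{lem:confirm}
Suppose that a test with $n\ge1$ samples accepts $\mu$ with probability at least $2/3$, and accepts with probability at most $\delta$ every $\nu$ for which $\theta(\mu)$ is a wrong answer. Then $\OPT(\mu)=O(n)$.
\end{lemma}

\begin{proof}
In round $j=1,2,\ldots$, amplify the test with $O(j)$ runs, and output $\theta(\mu)$ if it accepts. We can ensure that round $j$ accepts $\mu$ with probability at least $3/4$, and accepts each such $\nu$ with probability at most $2^{-j-1}\delta$. The expected cost on $\mu$ is $O(n)$. To halt on other inputs as well, alternate samples between this procedure and Algorithm 1 with failure probability $\delta/2$, and return the first answer.
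\end{proof}

\section{An $\Omega(L\cdot N^{2k/(k+1)})$ lower bound}

\begin{proof}[Proof of Theorem \ref{th:lb}]
Let $C=C(k)$ be large, and put
\[ t=\lceil Lx^{2k/(k+1)}\rceil,\qquad n=\lceil CL(t/L)^{(k+1)/(2k)}\rceil=O(Lx),\qquad\gamma=\frac L{10t},\qquad\alpha=2^{-k-1}\gamma. \]
Let $q$ be the smallest prime greater than $\max\{t,2n^2\}$. Let $\cF$ be the set of monic polynomials of degree $t$ over $\mathbb F_q$, and let $\mathcal G$ be the set of polynomials of degree less than $t$. For a polynomial $f$, let $\gr f\subseteq\mathbb F_q^2$ be its graph and $\mu_f$ the uniform distribution on it. The domain is $\Omega=\mathbb F_q^2\sqcup\cF$, and
\[ \theta(\nu)=\sum_{f\in\cF}\nu(f)\,\nu(\gr f)^{k-1}. \]
The kernel is the symmetrized indicator that $x_1\in\cF$ and $x_2,\ldots,x_k\in\gr x_1$. Every $g\in\mathcal G$ has $\theta(\mu_g)=0$.

\emph{Every estimator is slow on some $\mu_g$.} For $f\in\cF$, let $\nu_f=(1-\gamma)\mu_f+\gamma\mathbf 1_f$. Then $\theta(\nu_f)=\gamma(1-\gamma)^{k-1}>4\alpha$, so $\nu_f$ is far from every $\mu_g$.

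Draw $f\in\cF$ and $g\in\mathcal G$ uniformly. The values of each polynomial are $t$-wise independent and uniform, so $t$ samples from $\mu_f$ have the same law as $t$ samples from $\mu_g$. Let $\mathcal E$ be the event that the estimator halts within $t$ samples with an answer that is correct for the inputs $\mu_g$. Since $\nu_f\ge(1-\gamma)\mu_f$ and $(1-\gamma)^t\ge e^{-2\gamma t}=\delta^{1/5}$,
\[ \delta\ge\E_f\Pr\nolimits_{\nu_f}[\mathcal E]\ge\delta^{1/5}\,\E_f\Pr\nolimits_{\mu_f}[\mathcal E]=\delta^{1/5}\,\E_g\Pr\nolimits_{\mu_g}[\mathcal E]. \]
So for some $g$, the estimator halts on $\mu_g$ within $t$ samples with probability at most $\delta+\delta^{4/5}<3/4$. Its expected cost on this input is at least $t/4$.

\emph{Every $\mu_g$ has $\OPT(\mu_g)=O(n)$.} Draw $n$ samples, and accept if they are distinct points of $\gr g$. This accepts $\mu_g$ with probability at least $3/4$. Suppose that $\theta(\nu)>\alpha$. If $\nu(\gr g)\le1-L/n$, then $\nu$ is accepted with probability at most $\delta$.

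Otherwise $\nu(\cF)<L/n$, so some $f\in\cF$ has $\nu(\gr f)^{k-1}>\alpha n/L$. Hence
\[ (n\,\nu(\gr f))^{k-1}>\frac{\alpha n^k}L\ge\frac{C^k}{10\cdot2^{k+1}}(tL)^{(k-1)/2}\ge\big(20\sqrt{tL}\big)^{k-1}. \]
The set $\gr f\cap\gr g$ has at most $t$ points. The expected number of samples in it is at least $20\sqrt{tL}-L\ge19\sqrt{tL}$. By Chernoff's bound and $t\ge L$, it receives $s\ge8\sqrt{tL}$ samples, except with probability at most $\delta^2$.

The probability that $s$ independent samples from a set of at most $t$ points are distinct is largest for the uniform distribution on $t$ points. It is therefore at most $e^{-s(s-1)/(2t)}\le\delta^2$. So $\nu$ is accepted with probability at most $2\delta^2\le\delta$, and Lemma \ref{lem:confirm} applies.

\emph{Relative tolerance.} Add the constant $\alpha/\eps$ to the kernel. The relative tolerance then equals $\alpha$ at each $\mu_g$ and is at least $\alpha$ everywhere, so both arguments are unchanged.
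\end{proof}

The domain above has $\ln D=O(t\ln t)$. For $k=2$ and $\delta=1/3$, the ratio of the two costs is $\Omega(t/n)=\Omega(t^{1/4})=\Omega((\log D/\log\log D)^{1/4})$, as stated in the introduction.

\section{An $\Omega(N^{2-2/k})$ lower bound on small domains}

We use the second-moment method for spiked tensors, as in \cite{MRZ15}, with the samples acting as side information about the spike.

\begin{proof}[Proof of Theorem \ref{th:lb-finite}]
Let $D=2d$ and $\Omega=[d]\times\{\pm1\}$. For a distribution $\nu$, let $v(\nu)\in\mathbb R^d$ have coordinates $\nu(i,+1)-\nu(i,-1)$. A tensor $T\in\{\pm1\}^{[d]^k}$ defines the functional $\theta_T(\nu)=\langle T,v(\nu)^{\otimes k}\rangle$ of degree $k$. For $u\in\{\pm1\}^d$, let $\mu_u$ be uniform on the points $(i,u_i)$, so $v(\mu_u)=u/d$. For a small $c=c(k)>0$, put
\[ \beta=c\,d^{-(k-1)/2},\qquad\alpha=\beta/2,\qquad m=\lfloor d^{1-1/k}\rfloor. \]
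Call $T$ \emph{flat} if $|\langle T,v_1\otimes\cdots\otimes v_k\rangle|\le C\sqrt d$ for all unit vectors $v_1,\ldots,v_k$. For large $C=C(k)$, a uniformly random $T$ is flat with probability $1-o(1)$. This follows from Hoeffding's inequality and a union bound over $k$-tuples from a $1/(2k)$-net of the sphere.

\emph{For flat $T$, every $\mu_u$ has $\OPT(\mu_u)=O(\sqrt d)$.} Let $\lambda=\|\nu-\mu_u\|_2$, so $\|v(\nu)-v(\mu_u)\|_2\le2\lambda$. If $\lambda\le\gamma/\sqrt d$ for a sufficiently small $\gamma=\gamma(k)>0$, then
\[ |\theta_T(\nu)-\theta_T(\mu_u)|\le Cd^{-(k-1)/2}\big((1+2\gamma)^k-1\big)\le\alpha. \]
By Lemma \ref{lem:confirm}, it suffices to distinguish $\lambda=0$ from $\lambda>\gamma/\sqrt d$. We use the standard $L_2$ test.

Let $\hat\nu_1,\hat\nu_2$ be independent empirical distributions of $n$ samples each, and let $Z=\langle\hat\nu_1-\mu_u,\hat\nu_2-\mu_u\rangle$. Then
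\[ \E Z=\lambda^2,\qquad\Var Z\le\frac{2\lambda^2\|\nu\|_2}n+\frac{\|\nu\|_2^2}{n^2},\qquad\|\nu\|_2\le\lambda+d^{-1/2}. \]
By Chebyshev's inequality, comparing $Z$ with $\gamma^2/(2d)$ succeeds with probability at least $2/3$ for some $n=O(\sqrt d)$.

\emph{Some flat $T$ is hard.} For $s\in\{-1,0,1\}$, consider the following experiment. Draw $u$ uniformly. Draw the entries of $T$ independently with $\E[T\mid u]=s\beta u^{\otimes k}$. Draw $m$ samples from $\mu_u$. Let $P_s$ be the joint law of $T$ and the samples.

The samples have the same law for all $s$. Condition on them. They fix at most $m$ coordinates of $u$ and leave the others uniform. For two independent copies $u,u'$ from this conditional law, $|\langle u,u'\rangle|\le m+|Y|$, where $Y$ is a sum of at most $d$ independent signs. For $s=\pm1$, the conditional second moment of $dP_s/dP_0$ is
\[ \E\prod_{e\in[d]^k}\big(1+\beta^2(u^{\otimes k})_e(u'^{\otimes k})_e\big)\le\E\exp\big(\beta^2\langle u,u'\rangle^k\big)\le\E\exp\big(2^{k-1}c^2(1+Y^2/d)\big). \]
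Here we used $m^k\le d^{k-1}$ and $|Y|^k\le d^{k-2}Y^2$. Since $Y/\sqrt d$ is sub-Gaussian, the right side tends to $1$ as $c\to0$, uniformly in $d$. Fix $c$ so that $\dtv(P_{\pm1},P_0)\le0.01$.

For $s=\pm1$, the value $\theta_T(\mu_u)$ has mean $s\beta$ and variance at most $d^{-k}=o(\beta^2)$. So with probability $1-o(1)$, every correct answer has sign $s$. Also, $T$ is flat with probability at least $0.99-o(1)$.

Suppose that every flat $T$ had an estimator with expected cost at most $m/100$ on all $\mu_u$. Given a flat $T$ and the $m$ samples, run that estimator. Under $P_s$ with $s=\pm1$, this produces an answer of sign $s$ with probability at least $2/3-0.02-o(1)$. Then $\dtv(P_1,P_{-1})\ge1/3-0.04-o(1)$, a contradiction for large $d$. So for some flat $T$, every estimator has expected cost greater than $m/100$ on some $\mu_u$.
\end{proof}

\appendix
\section{Standard inequalities}\label{apx}

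Here $\hmu$ is the empirical distribution of $m\ge2$ independent samples from $\mu$, $u>0$, and all constants are absolute.

\begin{itemize}
\item[(A1)] Bernstein: for bounded $f$, with probability at least $1-2e^{-u}$,
\[ |\hmu f-\mu f|\lesssim\sqrt{u/m}\,\sd_\mu f+(u/m)\osc f. \]

\item[(A2)] Empirical variance \cite[Theorem 10]{MP09}: for bounded $f$, with probability at least $1-e^{-u}$, $\sd_\mu f\lesssim\sd_{\hmu}f+\sqrt{u/m}\,\osc f$.

\item[(A3)] Talagrand's inequality, in the form of \cite[Theorem 4]{Mas00}: let $\cF$ be a uniformly bounded family, $Z=\sup_{f\in\cF}|\hmu f-\mu f|$ and $\gamma=\sup_{f\in\cF}(\sqrt{u/m}\,\sd_\mu f+(u/m)\osc f)$. With probability at least $1-2e^{-u}$,
\[ \tfrac12\E Z-O(\gamma)\le Z\le2\E Z+O(\gamma). \]
The family can be assumed countable, since $\hmu$ takes countably many values.

\item[(A4)] Matrix Chernoff \cite[Theorem 5.1.1]{Tro15}: for independent copies $z_1,\ldots,z_m$ of a random vector $z\in\mathbb R^D$ with $\|z\|_2\le v$,
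\[ \E\Big\|\frac1m\sum_iz_iz_i^\top\Big\|\le2\big\|\E zz^\top\big\|+\frac{v^2\ln D}m. \]

\item[(A5)] Poisson facts. For $0\le q\le1$, $\KL(\Ber(q)\|\Poi(q))=(1-q)\ln(1-q)+q\le q^2$, and $\dtv(\Bin(m,q),\Poi(mq))\le q$ \cite{BH84}. Under $\PP(M')$, the likelihood ratio of $\PP(M)$ has second moment $\exp(\chi^2(M\|M'))$. For $V\sim\PP(M)$, the sum $\sum_{x\in V}f(x)$ has mean $Mf$ and variance $M(f^2)$. The Mecke formula states that, for $F\ge0$,
\[ \E\sum_{x\in V}F(x,V)=\sum_xM(x)\,\E F(x,V+\mathbf 1_x). \]

\item[(A6)] Change of measure: for distributions $P,Q$ and an event $\mathcal E$, possibly randomized,
\[ P(\mathcal E)\ln\frac1{Q(\mathcal E)}\le\KL(P\|Q)+\ln2,\qquad P(\mathcal E)^2\le Q(\mathcal E)\cdot\E_Q\big[(dP/dQ)^2\big]. \]

\item[(A7)] Paley--Zygmund: a real random variable $Y$ with $\E Y>0$ satisfies $\Pr[Y\ge\frac12\E Y]\ge(\E Y)^2/(4\E Y^2)$.
\end{itemize}

\end{document}
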